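\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
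\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wA}{\mathscr{A}}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Polynomial realisations of modules and primitive ideals]
{Polynomial realisations of modules and primitive ideals of Lie (super)algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which representations of an algebraic Lie (super)algebra can be written
on vector valued polynomials, with the algebra acting by differential operators
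with polynomial coefficients. The main result is that this holds for every
Cohen--Macaulay module, in a number of variables equal to its Gelfand--Kirillov
dimension. We give two applications. Firstly, every irreducible Harish-Chandra
module is a submodule and a quotient of such a realisation, and is itself one if
its annihilator is maximal, as for minimal and special unipotent representations.
Secondly, every primitive ideal is the kernel of an irreducible realisation, so
that a primitive quotient of Gelfand--Kirillov dimension $2n$ embeds in a matrix
algebra over the $n$th Weyl algebra. In all these results the number of variables
is the smallest possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex Lie algebra and let $\wA_n$ be the Weyl algebra of
polynomial differential operators in $n$ variables. For nilpotent $\fg$, Dixmier
proved that every primitive quotient of $U(\fg)$ is isomorphic to some $\wA_n$,
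see \cite[Chapter 4]{Dix}. Every primitive ideal is then the annihilator of a
representation on polynomials, and the Gelfand--Kirillov dimension of the
quotient is twice the number of variables. For other Lie algebras this dimension
is still thought of as counting variables, but actual realisations are much
harder to come by.

In \cite{Conze}, Conze obtained realisations in Weyl algebras from induced
modules. In \cite{BC}, Barbier and Coulembier extended this to Lie superalgebras,
wrote parabolic Verma modules of scalar type explicitly on polynomials, and
showed that the Bessel operators arise in this way. Induction does not reach the
smallest representations. For $G_2$, $F_4$ and $E_8$, parabolic induction
requires $5$, $15$ and $57$ variables, see \cite{Milev}, whereas the minimal
representations have Gelfand--Kirillov dimension $3$, $8$ and $29$. Joseph
attained the latter numbers in \cite{J74,J76}, using rational coefficients.
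Outside these three types, Levasseur, Smith and Stafford realised the quotient by
the Joseph ideal on a singular variety in \cite{LSS}. Bessel operators give
realisations on such varieties for the small representations attached to Jordan
algebras, pairs and superalgebras, see \cite{HKM,HKMO,MS,BCl}.

The closest general result is due to Losev. In \cite{Losev}, he realised every
primitive ideal of a semisimple Lie algebra on a Whittaker module which is a
space of vector valued polynomials in the correct number of variables. However,
the action is through a \emph{completion} of the Weyl algebra, so operators of
infinite order are allowed.

Call a module \emph{polynomial in $n$ variables} if it is isomorphic to
$\mC[x_1,\ldots,x_n]\otimes E$, with $E$ finite dimensional and $\fg$ acting
through $\wA_n\otimes\End(E)$. We prove three results, for any algebraic Lie
algebra or superalgebra $\fg$.
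\begin{enumerate}
\item Every Cohen--Macaulay module of Gelfand--Kirillov dimension $n$ is
polynomial in $n$ variables (Theorem \ref{ThmCM}).
\item The same holds for every holonomic module with maximal annihilator. If the
underlying group is reductive, every simple holonomic module of dimension $n$ is
a submodule and a quotient of polynomial modules in $n$ variables (Theorem
\ref{ThmHol}).
\item Every primitive ideal $I$ is the annihilator of a simple polynomial module
in $n$ variables, where $2n$ is the Gelfand--Kirillov dimension of $U(\fg)/I$. In
particular $U(\fg)/I$ embeds in some $\Mat_d(\wA_n)$ (Theorem \ref{ThmPrim}).
\end{enumerate}
In each case fewer variables are impossible.

Result (1) is a noncommutative counterpart of Hironaka's criterion, by which a
graded Cohen--Macaulay module is free over a Noether normalisation. The
enveloping algebra need not contain a suitable commutative subalgebra. Instead we
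twist the module by the points of an $n$-dimensional subvariety $Y$ of the group.
Twisting by the whole group is the idea behind the inequality of Gabber and
Joseph, see \cite[Chapter 9]{KL}. For a non-characteristic $Y$, the twists form a
\emph{projective} $\cD$-module on $Y$, on which $\fg$ acts by endomorphisms. A
finite map $Y\to\mC^n$, totally ramified at the identity, turns this into a free
$\wA_n$-module, from which the original representation can be read off.

Result (2) applies to all irreducible Harish-Chandra modules and all simple
highest weight modules. In particular every minimal, and every special unipotent,
representation of a real reductive group is a space of vector valued polynomials
with an action by polynomial differential operators. No Jordan structure is
needed. On the other hand, our realisations are not canonical, we do not minimise
$\dim E$, and we do not describe invariant inner products.

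For result (3) we show that every primitive ideal is the annihilator of a
Cohen--Macaulay module. This combines the theorem of Losev with the inductive
method of Mackey, Dixmier and Duflo, see \cite{Dix,Duflo}. As a consequence,
every semiprime quotient of the enveloping algebra of an arbitrary finite
dimensional Lie algebra embeds in a matrix algebra over a Weyl algebra.

The structure of the paper is the following. Section \ref{secprel} fixes
conventions and lists the results we quote. Section \ref{secCM} contains the
construction of the realisations. In Section \ref{secHol} we apply it to
holonomic modules and in Section \ref{secPrim} to primitive ideals. Appendix
\ref{technical} contains two lemmata on induced modules which are needed in
Section \ref{secPrim}.

\section{Preliminaries}\label{secprel}

We work over $\mC$. Lie superalgebras are finite dimensional, their modules and
ideals are $\mathbb{Z}_2$-graded, and morphisms of associative algebras are
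unital. Our general references are \cite{Dix} for enveloping algebras, \cite{KL}
for the Gelfand--Kirillov dimension, denoted by $\Dim$, and \cite{HTT} for
$\cD$-modules.

\subsection{Algebraic Lie superalgebras and their modules}
A Lie superalgebra $\fg=\fg_\oa\oplus\fg_\ob$ is \emph{algebraic} if it comes
with a connected linear algebraic group $G$ with Lie algebra $\fg_\oa$, such that
the adjoint action of $\fg_\oa$ on $\fg$ integrates to a rational action $\Ad$ of
$G$. This includes the Lie algebras of all linear algebraic groups and all basic
classical Lie superalgebras. Unless stated otherwise, $\fg$ is algebraic. We set
\[U=U(\fg),\qquad U_0=U(\fg_\oa),\qquad r=\dim G.\]
Since $G$ is connected, all two-sided ideals of $U$ are $G$-stable.
Symmetrisation gives a $G$-equivariant isomorphism of left $U_0$-modules
$U\cong U_0\otimes\Lambda\fg_\ob$. So a quotient of $U$ has the same dimension as
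the image of $U_0$ in it.

A finitely generated $\fg$-module $L\ne0$ is finitely generated over $U_0$. Its
associated variety $\cV(L)\subset\fg_\oa^\ast$ is a closed cone of dimension
$n=\Dim L$. Comparison with the associated graded module gives the standard facts
\begin{equation}\label{ext}
\Ext^j_{U_0}(L,U_0)=0\ \text{ for }j<r-n,\qquad
\Dim\Ext^j_{U_0}(L,U_0)\le r-j .
\end{equation}
The Gabber--Joseph inequality \cite[Theorem 9.11]{KL} reads
\begin{equation}\label{gabber}
\Dim U/\Ann L\;\le\;2\Dim L .
\end{equation}
We call $L$ \textbf{Cohen--Macaulay} if $\Ext^j_{U_0}(L,U_0)=0$ for $j\ne r-n$,
and \textbf{holonomic} if \eqref{gabber} is an equality.

\subsection{Polynomial realisations}
\begin{definition}
A \textbf{polynomial realisation in $n$ variables} is a superalgebra morphism
$\phi\colon U\to\wA_n\otimes\End(E)$, with $E$ a finite dimensional super vector
space. A $\fg$-module is \textbf{polynomial in $n$ variables} if it is isomorphic
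to the module $\mC[x_1,\ldots,x_n]\otimes E$ defined by such a $\phi$.
\end{definition}

The Weyl superalgebras of \cite{BC} correspond to the case where $E$ is an
exterior algebra. The annihilator of the polynomial module is $\ker\phi$. Since
$\Dim\wA_n=2n$ and $\phi(\fg)$ raises degrees of polynomials by a bounded amount,
we have
\begin{equation}\label{lower}
\Dim U/\ker\phi\le 2n\qquad\text{and}\qquad\Dim L\le n
\end{equation}
for every finitely generated subquotient $L$ of the polynomial module. This
proves all our claims on the minimality of the number of variables.

\subsection{Primitive ideals}
We use the following known results.
\begin{enumerate}[(P1)]
\item If $I\subset U$ is primitive and $I'\supsetneq I$ is an ideal, then
$\Dim U/I'<\Dim U/I$. Indeed, $U/I$ is semiprime and noetherian and $I'/I$ has
zero annihilator in it. So $I'/I$ contains a regular element and
\cite[Proposition 3.15]{KL} applies.
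\item In the enveloping algebra of a Lie algebra, every prime ideal is an
intersection of primitive ideals. A prime ideal is primitive if and only if it
differs from the intersection of the primes which strictly contain it, if and
only if the Goldie quotient ring of the factor algebra has centre $\mC$. This is
the Dixmier--Moeglin equivalence, see \cite{Dix,Moeglin}.
\item Let $G$ be reductive. By Kostant's theorem, a primitive quotient of $U_0$
has finite multiplicities as a $G$-module. A finitely generated $U_0$-bimodule
whose adjoint action is rational with finite multiplicities has finite length.
See \cite[Chapter 8]{Dix} and \cite[Kapitel 6]{Jantzen}.
\end{enumerate}

For a $U_0$-module $N_0$ we put $\Coind N_0=\Hom_{U_0}(U,N_0)$. As a
$\fg_\oa$-module this is $(\Lambda\fg_\ob)^\ast\otimes N_0$. Its annihilator in
$U$ is $\{u\mid Uu\subset(\Ann N_0)U\}$, which only depends on $\Ann N_0$.

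\begin{lemma}\label{LemEven}
Let $N$ be a simple $\fg$-module, $R=U/\Ann N$, and let $N_0$ be a simple
quotient of the $U_0$-module $N$. Then $N$ embeds in $\Coind N_0$ and
$\Dim R=\Dim U_0/\Ann N_0$. If $G$ is reductive, $R$ has finite multiplicities as
a $G$-module.
\end{lemma}
\begin{proof}
The embedding follows from adjunction. Hence the image $R_0$ of $U_0$ in $R$ is
a quotient of a $G$-stable subalgebra of
$\End((\Lambda\fg_\ob)^\ast)\otimes U_0/\Ann N_0$. It also surjects onto
$U_0/\Ann N_0$. As $R$ is a quotient of $R_0\otimes\Lambda\fg_\ob$, both claims
follow, the second by (P3).
\end{proof}

\subsection{$\cD$-modules}
For a smooth irreducible affine variety $Y$, we write $\cO(Y)$ and $\cD(Y)$ for
the algebras of functions and of differential operators. The latter is a
noetherian domain of finite global dimension, with $\Dim\cD(Y)=2\dim Y$. We
denote by $\mD_Y$ the duality functor $\mathrm{RHom}(-,\cD_Y)[\dim Y]$, followed
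by the passage from right to left modules.
\begin{enumerate}[(D1)]
\item Let $\gamma\colon Y\to X$ be a morphism of smooth varieties which is
non-characteristic for a coherent $\cD_X$-module $\cM$. Then the derived inverse
image $\mathrm{L}\gamma^\ast\cM$ equals $\gamma^\ast\cM$, it is coherent, and
$\mD_Y\gamma^\ast\cM\cong\mathrm{L}\gamma^\ast\mD_X\cM$. See
\cite[Theorems 2.4.6 and 2.7.1]{HTT}.
\item A finitely generated $\cD(Y)$-module $P$ with
$\Ext^j_{\cD(Y)}(P,\cD(Y))=0$ for all $j>0$ is projective, since its projective
dimension is finite.
\item If $Y$ is open in $\mC^n$, then $K_0(\cD(Y))=K_0(\cO(Y))=\mathbb{Z}$ by
Quillen's theorem, see \cite[Chapter 12]{MR}. So finitely generated projective
$\cD(Y)$-modules are stably free.
\item Finitely generated projective $\wA_n$-modules of rank at least two are
free, by Stafford's theorem \cite[Theorem 3.6]{Stafford}.
\end{enumerate}

\section{Construction of polynomial realisations}\label{secCM}

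The aim of this section is the following theorem.

\begin{theorem}\label{ThmCM}
Let $\fg$ be an algebraic Lie superalgebra. Every finitely generated
Cohen--Macaulay $\fg$-module $L$ is polynomial in $\Dim L$ variables.
\end{theorem}

For a Lie algebra $\fg$, every module induced from a finite dimensional module of
a subalgebra is Cohen--Macaulay, by Poincar\'e duality for that subalgebra. For
parabolic Verma modules of scalar type, the conclusion is in \cite{Conze} and
\cite[Theorem 3.1(ii)]{BC}. The theorem also applies to the regular
representation, which is realised by operators of infinite order in
\cite[Theorem 3.1(i)]{BC}.

\subsection{The family of twists of a module}\label{subsecFam}
We identify $U_0$ with the left invariant differential operators on $G$, so that
$\cD(G)$ is free as a left and as a right $U_0$-module. For a $\fg_\oa$-module
$N$ we set
\[\cM(N)=\cD(G)\otimes_{U_0}N=\cO(G)\otimes N .\]
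If $N$ is finitely generated, the characteristic variety of $\cM(N)$ is
$G\times\cV(N)$, for the left invariant trivialisation of $T^\ast G$.

Fix a finitely generated $\fg$-module $L\neq0$ and put $n=\Dim L$.

\begin{lemma}\label{LemY}
There are $f\in\mC[y_1,\ldots,y_n]$ with $f(0)\ne0$ and a morphism
\[\gamma\colon Y=\{y\in\mC^n\mid f(y)\ne0\}\to G,\qquad\gamma(0)=1,\]
which is non-characteristic for $\cM(L)$.
\end{lemma}
\begin{proof}
Put $a_i=\gamma^{-1}\partial_{y_i}\gamma\in\cO(Y)\otimes\fg_\oa$. The condition
is that for every $y\in Y$ the linear forms $a_1(y),\ldots,a_n(y)$ have no common
zero on $\cV(L)\setminus\{0\}$. The variety $G$ is rational and homogeneous, so a
neighbourhood of $1$ is isomorphic to a neighbourhood of $0$ in $\mC^r$. A
generic $n$-dimensional subspace of $\fg_\oa$ has no common zero on
$\cV(L)\setminus\{0\}$. Let $\gamma$ be the restriction of the chart to the
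corresponding subspace of $\mC^r$. The condition holds at $y=0$. It is open in
$y$, since the projectivisation of $\cV(L)$ is complete.
\end{proof}

We fix such a $\gamma$. For any $\fg_\oa$-module $N$ we have the $\cD(Y)$-module
\[P(N):=\gamma^\ast\cM(N)=\cO(Y)\otimes N,\]
on which $\partial_{y_i}$ acts as $\nabla_i=\partial_{y_i}+a_i$. By (D1), $P(L)$
is finitely generated. If $N$ is a $\fg$-module and $u\in U$, we let $\rho(u)$ be
the action on $P(N)$ of the element $\Ad(\gamma^{-1})u$ of $\cO(Y)\otimes U$.

\begin{lemma}\label{LemP}
Let $N$ be a $\fg$-module.
\begin{enumerate}[(i)]
\item The map $\rho$ is an action of $U/\Ann N$ on $P(N)$ which commutes with
$\cD(Y)$. The $\fg$-module $P(N)/\sum_iy_iP(N)$ is isomorphic to $N$.
\item Let $F$ be a finite dimensional rational $G$-module. Then
\[\iota\colon F\otimes P(N)\to P(F\otimes N),\qquad
v\otimes s\mapsto\gamma^{-1}v\otimes s,\]
is an isomorphism of $\cD(Y)$-modules, where on the left $\cD(Y)$ only acts on
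$P(N)$. If $\Phi=\sum_kB_k\otimes u_k\in\End(F)\otimes U/\Ann N$ is
$G$-invariant, then $\iota^{-1}P(\Phi)\iota=\sum_kB_k\otimes\rho(u_k)$.
\end{enumerate}
\end{lemma}
In (ii) the tensor products of operators are taken without signs.
\begin{proof}
The group $G$ acts on $U$ by automorphisms which preserve $\Ann N$, so $\rho$ is
an action of the quotient. For $X\in\fg$ we have
$\partial_{y_i}(\Ad(\gamma^{-1})X)=-[a_i,\Ad(\gamma^{-1})X]$, which means that
$[\nabla_i,\rho(X)]=0$. The last claim in (i) holds since $\gamma(0)=1$.

For (ii), we have $(\partial_{y_i}+a_i)\gamma^{-1}v=0$, so the bijection $\iota$
is $\cD(Y)$-linear. By invariance
$\Phi=\sum_k\gamma^{-1}B_k\gamma\otimes\Ad(\gamma^{-1})u_k$, which gives the
formula.
\end{proof}

\begin{proposition}\label{PropProj}
If $L$ is Cohen--Macaulay, then $P(L)$ is a projective $\cD(Y)$-module.
\end{proposition}
\begin{proof}
By freeness of $\cD(G)$ over $U_0$ we have
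\[\Ext^j_{\cD(G)}(\cM(L),\cD(G))=\Ext^j_{U_0}(L,U_0)\otimes_{U_0}\cD(G),\]
which vanishes for $j\ne r-n$. Hence $\mD_G\cM(L)=\cM'[n]$ for a single coherent
module $\cM'$. Its characteristic variety is contained in that of $\cM(L)$, so
$\gamma$ is non-characteristic for $\cM'$ as well. Applying (D1) to both modules
gives
\[\mD_YP(L)\cong\mathrm{L}\gamma^\ast\cM'[n]=\gamma^\ast\cM'[n].\]
As $\dim Y=n$, this says that $\Ext^j_{\cD(Y)}(P(L),\cD(Y))=0$ for $j\ne0$. We
conclude by (D2).
\end{proof}

\subsection{Passage to the Weyl algebra}
Together with Proposition \ref{PropProj}, the next proposition implies Theorem
\ref{ThmCM}.

\begin{proposition}\label{PropPoly}
Let $N$ be a $\fg$-module such that $P(N)$ is finitely generated and projective
over $\cD(Y)$. Then $N$ is polynomial in $n$ variables.
\end{proposition}
\begin{proof}
If $n=0$, then $N$ is finite dimensional. So assume that $n\ge1$.

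\emph{Step 1: a totally ramified map.} Take $k\ge2$ with $k>\deg f$ and define
\[\pi\colon Y\to\mC^n,\qquad y\mapsto(y_1^k/f,\ldots,y_n^k/f).\]
The form $\tilde f=y_0^kf(y_1/y_0,\ldots,y_n/y_0)$ is divisible by $y_0$, so $Y$
is the complement of $\{\tilde f=0\}$ in $\mP^n$. As $f(0)\ne0$, the forms
$\tilde f,y_1^k,\ldots,y_n^k$ have no common zero in $\mP^n$. They define a
finite flat morphism $\mP^n\to\mP^n$ of degree $k^n$, and $\pi$ is its
restriction over an affine chart. Hence $\cO(Y)$ is projective of rank $k^n$ over
$B=\mC[t_1,\ldots,t_n]$, where $t_i$ acts as $y_i^k/f$.

Let $A\cong\wA_n$ be the Weyl algebra in the variables $t_i$. The transfer
bimodule
\[T=\pi^\ast A=\cO(Y)\otimes_BA\]
is a left $\cD(Y)$-module and a projective right $A$-module of rank $k^n$. For
any left $A$-module $S$ we have $T\otimes_AS=\pi^\ast S$.

\emph{Step 2: the delta modules.} Consider
\[\delta=A\Big/\sum_iAt_i\;\cong\;
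B[(t_1\cdots t_n)^{-1}]\Big/\sum_iB[(t_1\cdots\hat t_i\cdots t_n)^{-1}].\]
The functor $\pi^\ast$ is exact and sends the $A$-module $B[b^{-1}]$ to the
$\cD(Y)$-module $\cO(Y)[(b\circ\pi)^{-1}]$. In $\cO(Y)$, inverting $y_i^k/f$ is
the same as inverting $y_i$. Therefore
\begin{equation}\label{delta}
\begin{split}
T\otimes_A\delta&\cong\cO(Y)[(y_1\cdots y_n)^{-1}]\Big/
\sum_i\cO(Y)[(y_1\cdots\hat y_i\cdots y_n)^{-1}]\\
&\cong\cD(Y)\Big/\sum_i\cD(Y)y_i .
\end{split}
\end{equation}

\emph{Step 3: a free module.} We view $P=P(N)$ as a right $\cD(Y)$-module, using
the anti-automorphism which fixes $\cO(Y)$ and sends $\partial_{y_i}$ to
$-\partial_{y_i}$. Put
\[Q=P\otimes_{\cD(Y)}T .\]
This is a finitely generated projective right $A$-module, on which $U$ acts
through $\rho$ by $A$-linear maps. Suppose that the component $P_{\bar\imath}$ of
parity $\bar\imath$ is non-zero. By (D3) we have
$P_{\bar\imath}\oplus\cD(Y)^p\cong\cD(Y)^q$ with $q>p$. So $Q_{\bar\imath}$ has
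rank $(q-p)k^n\ge2$ and is free by (D4). Thus $Q\cong E\otimes A$ for a finite
dimensional super vector space $E$, and the action of $U$ is a superalgebra
morphism
\[\phi\colon U\to\End_A(Q)=\End(E)\otimes A .\]
By \eqref{delta} and Lemma \ref{LemP}(i), we have isomorphisms of $\fg$-modules
\[E\otimes\delta\;\cong\;Q\otimes_A\delta\;\cong\;P\Big/\sum_iy_iP\;\cong\;N .\]
Finally, $\delta$ is the space of polynomials in $x_i:=\partial_{t_i}$, on which
$t_i$ acts as $-\partial_{x_i}$.
\end{proof}

\subsection{An example}
Let $\fg$ have basis $h,e$ with $[h,e]=e$, and take $L=U/U(e-1)$. Then
$L\cong\mC[h]$, with $e$ acting as the shift $\exp(-\partial_h)$, which has
infinite order. We can take for $Y$ a maximal torus, so $f=1+y$ and
$\pi=y^2/(1+y)$. The construction identifies $L$ with $\mC[x]\otimes\mC^2$, with
action
\[e\mapsto\begin{pmatrix}0&-1\\1&2-\partial\end{pmatrix},\qquad
h\mapsto\begin{pmatrix}-(2-\partial)x&-2x\\2x&1+(2-\partial)x\end{pmatrix}.\]
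The generator of $L$ corresponds to the constant vector $(1,-1)$.

\begin{remark}
Theorem \ref{ThmCM} fails if $\fg$ is not algebraic. Add a basis element $e'$
with $[h,e']=\sqrt2\,e'$ and $[e,e']=0$, and let it act on $\mC[h]$ as
$\exp(-\sqrt2\,\partial_h)$. This module is induced from a character, so it is
Cohen--Macaulay of dimension one. It is faithful over $U$ and $\Dim U=3$, so by
\eqref{lower} it is not polynomial in one variable.
\end{remark}

\section{Realisations of holonomic modules}\label{secHol}

For holonomic modules the homological assumption can be removed, in the following
sense.

\begin{theorem}\label{ThmHol}
Let $\fg$ be an algebraic Lie superalgebra and $L$ a holonomic $\fg$-module with
$\Dim L=n$.
\begin{enumerate}[(i)]
\item If $\Ann L$ is a maximal ideal, then $L$ is polynomial in $n$ variables.
\item If $G$ is reductive and $L$ is simple, then $L$ is a quotient of a
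polynomial module in $n$ variables, and a submodule of a polynomial module in $n$
variables.
\end{enumerate}
\end{theorem}

\subsection{The general case}
We put $R=U/\Ann L$ and use the notation of Subsection \ref{subsecFam}. Through
$\rho$, the algebra $R$ acts on the right $\cD(Y)$-module
\[\cE=\bigoplus_{j>0}\Ext^j_{\cD(Y)}(P(L),\cD(Y)).\]

\begin{lemma}\label{LemKill}
The annihilator of $\cE$ in $R$ is a non-zero ideal.
\end{lemma}
\begin{proof}
The module $\cE$ is finitely generated. It is torsion, since $\Ext$ commutes with
passing to the skew field of fractions. Hence $\Dim\cE\le2n-1$. Let $S$ be the
algebra of endomorphisms of $\cE$ coming from $R$, with finite dimensional
generating subspace $S_1\ni1$. Let $\cE_1$ be a finite dimensional subspace which
generates $\cE$. Then $S_1\cE_1\subset\cE_1D_1$ for a finite dimensional
$D_1\subset\cD(Y)$, and so $S_1^k\cE_1\subset\cE_1D_1^k$ for all $k$. An element
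of $S$ is determined by its restriction to $\cE_1$, so
\[\dim S_1^k\le\dim\cE_1\cdot\dim\cE_1D_1^k .\]
It follows that $\Dim S\le2n-1<\Dim R$.
\end{proof}

In part (ii) of the proof below we use a variant of the projective functors of
\cite{BG}.

\begin{proof}[Proof of Theorem \ref{ThmHol}]
If $\Ann L$ is maximal, Lemma \ref{LemKill} gives $\cE=0$. Part (i) then follows
from (D2) and Proposition \ref{PropPoly}.

Now consider part (ii). By Lemma \ref{LemEven} and (P3), $R$ has a minimal
non-zero ideal $J$. As $L$ is simple and faithful over $R$, a product of non-zero
ideals is non-zero. Hence $J^2=J$ and $J$ is contained in every non-zero ideal.
In particular $J$ annihilates $\cE$.

Choose a finite dimensional graded $G$-submodule $F_0\subset J$ with $J=F_0R$.
Put $F=U\otimes_{U_0}F_0$, a finite dimensional $\fg$-module which is rational
over $G$. The inclusion of $F_0$ extends to a $\fg$-morphism $p\colon F\to J$,
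for the adjoint action on $J$. The $\fg$-morphism
\[q\colon F\otimes J\to J,\qquad v\otimes u\mapsto p(v)u,\]
is surjective, since $F_0J=J^2=J$. As $G$ is reductive, the inclusion of $F_0$
lifts along $q$ to an even $G$-morphism $F_0\to F\otimes J$. This extends to a
$\fg$-morphism $\varphi\colon F\to F\otimes J$ with $q\varphi=p$. For a
homogeneous basis $(v_i)$ of $F$, write $\varphi(v_i)=\sum_jv_j\otimes u_{ji}$
with $u_{ji}\in J$. We obtain $\fg$-morphisms
\begin{align*}
\Phi&\colon F\otimes L\to F\otimes L,&v_i\otimes l&\mapsto\sum_jv_j\otimes u_{ji}l,\\
\mu&\colon F\otimes L\to L,&v\otimes l&\mapsto p(v)l,
\end{align*}
with $\mu\Phi=\mu$. The map $\mu$ is non-zero and hence surjective.

The matrix $(u_{ji})$ belongs to $(\End(F)\otimes R)^G$, which is finite
dimensional by Lemma \ref{LemEven}. So $F\otimes L$ is the direct sum of finitely
many generalised eigenspaces of $\Phi$. Let $M$ be the one for the eigenvalue
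$1$. Since $\mu\Phi=\mu$, the map $\mu$ vanishes on the others, and $L$ is a
quotient of $M$. The projection $F\otimes L\to M$ is therefore non-zero. By
adjunction it gives an embedding $L\hookrightarrow F^\ast\otimes M$.

It remains to show that $M$ and $F^\ast\otimes M$ are polynomial. By Lemma
\ref{LemP}(ii), we have $P(F\otimes L)\cong P(L)^{\dim F}$, and $P(\Phi)$ becomes
the matrix $(\rho(u_{ji}))$. As $J$ annihilates $\cE$, the map $P(\Phi)$ induces
zero on $\Ext^j_{\cD(Y)}(P(F\otimes L),\cD(Y))$ for $j>0$. On the other hand, it
restricts to an automorphism of the direct summand $P(M)$. By (D2), the finitely
generated module $P(M)$ is projective. Then so is
$P(F^\ast\otimes M)\cong P(M)^{\dim F}$, and Proposition \ref{PropPoly} applies
to both.
\end{proof}

\subsection{Special cases}
Irreducible Harish-Chandra modules and simple highest weight modules of a
reductive Lie algebra are holonomic, by \cite{Vogan} and \cite{J78}. The Joseph
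ideal is maximal by \cite{J76}, and special unipotent representations have
maximal annihilator by definition. The minimal nilpotent orbit has dimension
$2h^\vee-2$, with $h^\vee$ the dual Coxeter number. So we obtain the following.

\begin{corollary}
Let $L$ be an irreducible Harish-Chandra module of a connected real reductive
group, or a simple highest weight module of a reductive Lie algebra. Then $\Dim L$
is the least $n$ such that $L$ embeds in a polynomial module in $n$ variables,
and also the least $n$ such that $L$ is a quotient of one. Special unipotent
representations are polynomial in $\Dim L$ variables. Minimal representations are
polynomial in $h^\vee-1$ variables.
\end{corollary}

For the Heisenberg Lie algebra, Theorem \ref{ThmHol}(i) takes the following form.

\begin{corollary}
Every non-zero holonomic $\wA_n$-module is the pull-back of
$\mC[x_1,\ldots,x_n]^d$ along an algebra morphism $\wA_n\to\Mat_d(\wA_n)$, for
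some $d$.
\end{corollary}

\section{Realisations of primitive ideals}\label{secPrim}

We now come to the extension of Dixmier's theorem beyond nilpotent Lie algebras.

\begin{theorem}\label{ThmPrim}
Let $\fg$ be an algebraic Lie superalgebra and $I$ a primitive ideal of $U(\fg)$.
Then $\Dim U(\fg)/I=2n$ for an integer $n$, and $I$ is the annihilator of a
simple module which is polynomial in $n$ variables. In particular there is an
embedding
\[U(\fg)/I\;\hookrightarrow\;\wA_n\otimes\End(E)\]
with $E$ finite dimensional, and there is no such embedding with fewer variables.
\end{theorem}

Matrices cannot be avoided here, as primitive quotients need not be domains.

\subsection{Modules of Whittaker type}
In this subsection $\fg=\fg_\oa$ is a Lie algebra. Let $\fm$ be the Lie algebra
of a unipotent subgroup of $G$ and $\chi$ a character of $\fm$. We write
$\cC(\fm,\chi)$ for the category of $\fg$-modules on which all $x-\chi(x)$, for
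$x\in\fm$, act locally nilpotently. By the PBW theorem and Engel's theorem, every
vector of such a module lies in a finite dimensional $\fm$-submodule with all
composition factors $\mC_\chi$. The category is closed under subquotients,
extensions and tensor products with finite dimensional rational $G$-modules.
Since $\fm$ acts locally nilpotently on $U$, it contains every $\fg$-module
generated by an $\fm$-submodule on which all $x-\chi(x)$ are locally nilpotent.

\begin{definition}
The pair $(\fm,\chi)$ is \textbf{$n$-regular} if $\Dim U/\Ann N\ge2n$ for every
non-zero $N$ in $\cC(\fm,\chi)$ or in $\cC(\fm,-\chi)$. A non-zero finitely
generated module $L$ is of \textbf{Whittaker type $n$} if $\Dim L\le n$ and
$L\in\cC(\fm,\chi)$ for some $n$-regular pair.
\end{definition}

\begin{lemma}\label{LemWh}
A module $L$ of Whittaker type $n$ has finite length and is holonomic and
Cohen--Macaulay of dimension $n$.
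\end{lemma}
\begin{proof}
By \eqref{gabber}, non-zero finitely generated modules in $\cC(\fm,\pm\chi)$ have
dimension at least $n$. So $L$ is holonomic of dimension $n$, and its length is
bounded by its Bernstein multiplicity.

We turn right modules into left modules by $x\mapsto-x$. We claim that
$\Ext^j_U(N,U)$ belongs to $\cC(\fm,-\chi)$ for all finitely generated
$N\in\cC(\fm,\chi)$ and all $j$. For $N=U\otimes_{U(\fm)}\mC_\chi$, Poincar\'e
duality for the nilpotent Lie algebra $\fm$ shows that this module is
$\mC_\chi\otimes_{U(\fm)}U$ for $j=\dim\fm$ and zero otherwise. So the claim holds
for $\tilde N=U\otimes_{U(\fm)}F$, for any finite dimensional $F$ with
composition factors $\mC_\chi$. A general $N$ is a quotient of such an
$\tilde N$, with finitely generated kernel $N'\in\cC(\fm,\chi)$. The exact
sequence
\[\Ext^{j-1}_U(N',U)\to\Ext^j_U(N,U)\to\Ext^j_U(\tilde N,U)\]
proves the claim by induction on $j$.

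For $j>r-n$, the module $\Ext^j_U(L,U)$ has dimension less than $n$ by
\eqref{ext}. By the claim it is zero.
\end{proof}

For semisimple $\fg$ we rely on the theory of finite $W$-algebras. To a nilpotent
element $e$ with an $\mathfrak{sl}_2$-triple, whose orbit $\mathbb{O}$ has
dimension $2n$, Premet attaches a pair $(\fm,\chi)$, where $\chi$ is given by
pairing with $e$. Skryabin's equivalence, \cite[Theorem 1.2.2(ii), (v),
(viii)]{Losev} and \cite[Section 3]{Premet} give the following.
\begin{itemize}
\item For every non-zero $N\in\cC(\fm,\chi)$, the associated variety of $\Ann N$
contains $\mathbb{O}$.
\item Every primitive ideal with associated variety $\overline{\mathbb{O}}$ is
the annihilator of a simple module in $\cC(\fm,\chi)$ of dimension $n$, namely
the one attached to a finite dimensional simple module of the $W$-algebra.
\end{itemize}
The pair $(\fm,-\chi)$ is attached to $-e$, so $(\fm,\chi)$ is $n$-regular. The
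associated variety of a primitive ideal is always the closure of a nilpotent
orbit, and for the zero orbit we take $\fm=0$. So the next proposition holds for
semisimple $G$. It then holds for reductive $G$, since the centre of $\fg$ acts
by scalars on a simple module.

\begin{proposition}\label{PropWh}
For any connected linear algebraic group $G$, every primitive ideal $I$ of
$U(\fg)$ is the annihilator of a module of Whittaker type.
\end{proposition}
\begin{proof}
We use induction on $\dim G$. Put $R=U/I$, let $\fu$ be the Lie algebra of the
unipotent radical, and let $\fc$ consist of the $x\in\fu$ whose image in $R$ is a
scalar $c(x)$. Then $\fc$ is an ideal of $\fg$ and $c([\fg,\fc])=0$.

\emph{Case 1: there is an ideal $\fa\subset\fu$ of $\fg$, not contained in $\fc$,
whose image in $R$ is commutative.} By Lemma \ref{LemA2} there are a character
$\xi$ of $\fa$, with stabiliser $\fh$ of codimension $s>0$, and a primitive ideal
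$I'$ of $U(\fh)$ containing all $a-\xi(a)$, such that $I=\ind I'$. The subalgebra
$\fh$ is the Lie algebra of a closed connected subgroup. By induction
$I'=\Ann L'$, with $L'$ of Whittaker type $n'$ for a pair $(\fm',\chi')$ in
$\fh$.

Put $\fm=\fm'+\fa$, which is again the Lie algebra of a unipotent subgroup. An
eigenvector of $\fm'$ in $L'$ is an eigenvector of $\fm$, so $\chi'$ and $\xi$
extend to a character $\chi$ of $\fm$. The module $L=\Ind L'$ lies in
$\cC(\fm,\chi)$, has annihilator $I$, and has dimension at most $s+n'$ by Lemma
\ref{LemA1}(iii).

Now let $N\in\cC(\fm,\pm\chi)$ be non-zero, and $v\in N$ an eigenvector of $\fm$.
The $\fh$-module $W=U(\fh)v$ lies in $\cC(\fm',\pm\chi')$ and $\fa$ acts on it
through $\pm\xi$. We apply Lemma \ref{LemA1} to $\pm\xi$. By part (i), the map
$\Ind W\to N$ is injective. By part (ii), $\Dim U/\Ann N\ge2s+2n'$. So $L$ is of
Whittaker type $s+n'$.

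\emph{Case 2: there is no such ideal.} Let $\fz\subset\fu$ be the inverse image
of the centre of $\fu/\fc$. By the Jacobi identity,
$[\fz,[\fu,\fu]]\subset[\fc,\fu]$, which is zero in $R$. So the ideal
$\fz\cap([\fu,\fu]+\fc)$ has commutative image and is contained in $\fc$. A
non-zero ideal of a nilpotent Lie algebra meets the centre, so $\fu/\fc$ is
abelian. The form $c([\cdot,\cdot])$ on $\fu/\fc$ is non-degenerate, since its
radical also gives an ideal with commutative image.

Take a Levi decomposition of $G$, giving $\fg=\fr\ltimes\fu$, and an $\fr$-stable
complement $S$ of $\fc$ in $\fu$, of dimension $2k$. The quotient of $U(\fu)$ by
the relations $x=c(x)$, $x\in\fc$, is the Weyl algebra $\wA_k$ of the symplectic
space $S$. Let $\theta\colon\fr\to\mathfrak{sp}(S)\to\wA_k$ be the usual morphism
to the symmetrised quadratic elements. We have an isomorphism
\begin{equation}\label{split}
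U/(x-c(x)\mid x\in\fc)\;\cong\;\wA_k\otimes U(\fr),
\end{equation}
which sends $x\in\fr$ to $\theta(x)\otimes1+1\otimes x$. As $\wA_k$ is central
simple, all ideals of this algebra have the form $\wA_k\otimes I'$. By (P2), the
ideal $I'$ corresponding to $I$ is primitive. By the reductive case
$I'=\Ann L'$, with $L'$ of Whittaker type $n'$ for a pair $(\fm',\chi')$ in
$\fr$.

Choose an $\fm'$-stable Lagrangian subspace $\fl\subset S$ and put
\[\fm=\fm'\oplus\fl\oplus\fc,\qquad\chi=\chi'\oplus0\oplus c,\qquad
L=(\wA_k/\wA_k\fl)\otimes L'.\]
Then $\fm$ is the Lie algebra of a unipotent subgroup and $\chi$ is a character.
For $x\in\fm'$, the element $\theta(x)$ is congruent modulo $\wA_k\fl$ to a
multiple of the trace of $x$ on $\fl$, which is zero. So
$\theta(\fm')\subset\wA_k\fl$. It follows that $L$, which is generated by
$1\otimes L'$, lies in $\cC(\fm,\chi)$. It has annihilator $I$ and dimension at
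most $k+n'$.

Let $v$ be an eigenvector of $\fm$ in some $N\in\cC(\fm,\chi)$. Then $Uv$ is a
module over \eqref{split}. Since $\theta(\fm')v=0$, the $\fr$-module
$W=(1\otimes U(\fr))v$ lies in $\cC(\fm',\chi')$. The annihilator of $Uv$ in
\eqref{split} is contained in $\wA_k\otimes\Ann W$, so
$\Dim U/\Ann N\ge2k+2n'$. The same argument, with $-c$ instead of $c$ in
\eqref{split}, applies to $\cC(\fm,-\chi)$. So $L$ is of Whittaker type $k+n'$.
\end{proof}

\subsection{The realisations}
We return to Lie superalgebras.

\begin{proof}[Proof of Theorem \ref{ThmPrim}]
Let $I=\Ann N$ with $N$ simple, and take $N_0$ as in Lemma \ref{LemEven}. By
Proposition \ref{PropWh}, we have $\Ann N_0=\Ann L_0$ for a $\fg_\oa$-module
$L_0$ of some Whittaker type $n$. Lemmata \ref{LemEven} and \ref{LemWh} give
$\Dim U/I=2n$.

As a $\fg_\oa$-module, $\Coind L_0\cong(\Lambda\fg_\ob)^\ast\otimes L_0$ is again
of Whittaker type $n$, so it has finite length. Moreover
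\[\Ann\Coind L_0=\Ann\Coind N_0\subset I .\]
So $I$ contains a product of annihilators of composition factors of the
$\fg$-module $\Coind L_0$, and hence contains $\Ann L$ for one such factor $L$.
Over $\fg_\oa$ the module $L$ is of Whittaker type $n$, so
$\Dim U/\Ann L=2n$. By (P1) we have $\Ann L=I$. By Lemma \ref{LemWh} and Theorem
\ref{ThmCM}, $L$ is polynomial in $n$ variables. The minimality of $n$ follows
from \eqref{lower}.
\end{proof}

If we do not count variables, we can drop the assumptions that $I$ be primitive
and that the Lie algebra be algebraic.

\begin{corollary}\label{CorAdo}
Let $\fg$ be any finite dimensional complex Lie algebra. Every semiprime ideal
$I$ of $U(\fg)$ is the kernel of a polynomial realisation. Equivalently, every
semiprime almost commutative algebra embeds in some $\Mat_d(\wA_n)$.
\end{corollary}
\begin{proof}
The ideal $I$ is a finite intersection of prime ideals. Adding variables and
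taking direct sums, we may assume that $I$ is prime.

By Ado's theorem $\fg\subset\mathfrak{gl}(V)$ for some $V$. The elements of
$GL(V)$ which normalise $\fg$ and preserve $I$ form an algebraic group. Its Lie
algebra $\tilde\fg$ contains $\fg$ as an ideal, and $U(\tilde\fg)I$ is a two-sided
ideal which meets $U(\fg)$ in $I$. An ideal of $U(\tilde\fg)$ which is maximal
with the latter property is prime. So we may assume that $\fg$ is algebraic.

Let $Q$ be the Goldie quotient ring of $R=U(\fg)/I$, with centre $Z$, and let $K$
be an algebraic closure of $Z$. The ring $Q\otimes_ZK$ is simple with centre $K$.
It is an Ore localisation of the image $R'$ of $U(\fg\otimes K)$ in it. So $R'$
is prime and its Goldie quotient ring has centre $K$. The field $K$ has the
cardinality of $\mC$ and is therefore abstractly isomorphic to $\mC$. Hence (P2)
and Theorem \ref{ThmPrim} hold over $K$ and give embeddings
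\[R\subset R'\subset\Mat_d(\wA_n\otimes K).\]
The image of $R$ lies in $\Mat_d(\wA_n\otimes B)$ for a finitely generated
$\mC$-subalgebra $B\subset K$, which we can take to be smooth. Then $B$ is
projective over a Noether normalisation $\mC[t_1,\ldots,t_z]$, and so free of
some rank $d'$ by the Quillen--Suslin theorem. Thus $B$ embeds in
$\Mat_{d'}(\mC[t_1,\ldots,t_z])$, and $R$ embeds in $\Mat_{dd'}(\wA_{n+z})$.
\end{proof}

\begin{remark}
In \cite{DS}, Dean and Stafford found a quotient of $U(\mathfrak{sl}_2)$ which
does not embed in any artinian ring, and hence not in any $\Mat_d(\wA_n)$. So
Corollary \ref{CorAdo} does not extend to all ideals, and Theorem \ref{ThmCM}
does not extend to all finitely generated modules. We do not know whether the
modules in Theorem \ref{ThmHol}(ii) are always polynomial themselves.
\end{remark}

\appendix
\section{Two lemmata on induced modules}\label{technical}

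The lemmata below are variants of classical results in \cite[Chapter 5]{Dix}. We
prove them in the form we need. Let $\fa$ be an ideal of a Lie algebra $\fg$, let
$\xi$ be a character of $\fa$, and let
\[\fh=\{x\in\fg\mid\xi([x,\fa])=0\}\supset\fa\]
have codimension $s$. For an $\fh$-module $W$ we put
$\Ind W=U\otimes_{U(\fh)}W$. For an ideal $J$ of $U(\fh)$, let $\ind J$ be the
largest two-sided ideal of $U$ contained in $UJ$. Then
$\Ann\Ind W=\ind\Ann W$, see \cite[5.1.7]{Dix}. As $U$ is free over $U(\fh)$, the
map $\ind$ commutes with intersections. We also have
$(\ind J_1)(\ind J_2)\subset\ind(J_1J_2)$, since the left-hand side lies in
$(\ind J_1)J_2\subset UJ_1J_2$.

\begin{lemma}\label{LemA1}
Let $W\ne0$ be an $\fh$-module on which $\fa$ acts through $\xi$.
\begin{enumerate}[(i)]
\item Every submodule $N$ of $\Ind W$ equals $\Ind(N\cap W)$.
\item $\Dim U/\Ann\Ind W\ge2s+\Dim U(\fh)/\Ann W$.
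\item If $W$ is finitely generated, then $\Dim\Ind W\le s+\Dim W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a basis $x_1,\ldots,x_s$ of a complement of $\fh$ and elements
$a_i\in\fa$ with $\xi([a_i,x_j])=\delta_{ij}$. Put $b_i=a_i-\xi(a_i)$. We filter
$\Ind W=\bigoplus_\alpha x^\alpha\otimes W$ by $|\alpha|$. Induction on the degree
shows that $a-\xi(a)$ lowers the degree for all $a\in\fa$, and that $b_i$ acts on
the associated graded space as $\partial/\partial x_i$. Hence
\begin{equation}\label{tri}
b^\beta(x^\alpha\otimes w)=\alpha!\,\delta_{\alpha\beta}\,w
\qquad\text{if }|\beta|\ge|\alpha| .
\end{equation}
By \eqref{tri}, the coefficients of top degree of an element of $N$ lie in
$N\cap W$. This gives (i), by induction on the degree.

For (ii), choose a complement $C$ of $\Ann W$ in $U(\fh)$ compatible with the PBW
filtration. Consider $u=\sum x^\alpha u_{\alpha\beta}b^\beta$, with
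$u_{\alpha\beta}\in C$ not all zero. Take $\beta$ of minimal degree such that
some $u_{\alpha\beta}$ is non-zero. By \eqref{tri} we have
\[u(x^\beta\otimes w)=\beta!\sum_\alpha x^\alpha\otimes u_{\alpha\beta}w,\]
which is non-zero for some $w$. So the spaces $x^\alpha Cb^\beta$ embed in
$U/\Ann\Ind W$ and are linearly independent there, which gives (ii).

Part (iii) holds since $\cV(\Ind W)$ is contained in the inverse image of
$\cV(W)$ under $\fg^\ast\to\fh^\ast$.
\end{proof}

\begin{lemma}\label{LemA2}
Let $\fg$ be algebraic and $I$ a primitive ideal of $U$. Let $\fa$ be an ideal of
$\fg$ such that the image $Z$ of $U(\fa)$ in $R=U/I$ is commutative and different
from $\mC$. Then there are a character $\xi$ of $\fa$ with $\fh\ne\fg$ and a
primitive ideal $I'$ of $U(\fh)$, containing all $a-\xi(a)$ for $a\in\fa$, such
that $I=\ind I'$.
\end{lemma}
\begin{proof}
The minimal primes $\mathfrak p$ of $Z$ are $G$-stable, so each
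$\mathfrak pR=R\mathfrak p$ is a two-sided ideal. Some product of these is zero
and $R$ is prime, so $Z$ is a domain. Thus $X=\Spec Z$ is an irreducible
$G$-variety of characters of $\fa$, of positive dimension.

We show that $X$ has a dense orbit. Let $g\in\mC(X)^G$ and let
$\fd=\{z\in Z\mid gz\in Z\}$, a non-zero $G$-stable ideal. Let $N$ be a faithful
simple $R$-module. Then $\fd N=N$ and no non-zero vector is killed by $\fd$. So
\[\sum_iz_iv_i\mapsto\sum_i(gz_i)v_i,\qquad z_i\in\fd,\ v_i\in N,\]
is a well-defined $\fg$-endomorphism of $N$. By Schur's lemma it is a scalar, so
$g$ is constant. By Rosenlicht's theorem there is a dense orbit $G\xi\subset X$.
As $\dim X>0$, we have $\fh\ne\fg$.

For $\eta\in X$, let $Z_\eta\subset Z$ be the corresponding maximal ideal. We
claim that the annihilator $K$ of the $R$-module $R/RZ_\xi$ is zero. As $K$ is
$G$-stable, it lies in $RZ_\eta$ for all $\eta\in G\xi$. Filter $R$ with $Z$ in
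degree zero and $\fg$ in degree one. The associated graded algebra is commutative
and finitely generated over $Z$. By generic freeness, $R\otimes_ZZ[z^{-1}]$ is
free over $Z[z^{-1}]$ for some non-zero $z\in Z$. Since $G\xi$ is dense, the
image of $K$ in this free module is zero. As $K$ is a finitely generated left
ideal, we find $Kz^k=0$ for some $k$. Since $R$ is prime, $K=0$.

The module $R/RZ_\xi$ is a quotient of the module induced from
$U(\fh)/(a-\xi(a)\mid a\in\fa)$. By Lemma \ref{LemA1}(i) it has the form
$\Ind W$, with $\fa$ acting on $W$ through $\xi$. Hence $I=\ind\Ann W$. The ideal
$\Ann W$ contains a product of prime ideals which contain it. As $I$ is prime,
$I=\ind J$ for one of them. By (P2), $J$ is an intersection of primitive ideals
$J_i$, so $I=\bigcap_i\ind J_i$. Each $\ind J_i$ is primitive by Lemma
\ref{LemA1}(i). By (P2) again, $I=\ind J_i$ for some $i$.
\end{proof}

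\end{document}
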